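# Short proofs of the composition theorem for I/O lower bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Elango, Rastello, Pouchet, Ramanujam and Sadayappan showed that red-blue pebbling lower bounds can be composed from bounds for subgraphs. We prove their decomposition theorem by relaxing the game until it splits into independent games. We derive its two companions, the tagging and partition theorems, from one exact formula: without recomputation, every placement of a red pebble costs one, unless it is the only placement on a vertex that is neither an input nor an output. We also correct a degenerate case of the tagging theorem. Finally, we prove the linear-programming bound behind their static analysis directly, without these three theorems, the Brascamp–Lieb inequality, or LP duality.

## 1. The theorem

A *CDAG* $C=(I,V,E,O)$ is a finite directed acyclic graph $(V,E)$ with a set $I$ of *inputs* and a set $O$ of *outputs*. Inputs have no predecessors. A source need not be an input, and a sink need not be an output.

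Fix an integer $S\ge1$. In the red-blue pebble game, the inputs start with blue pebbles and there are no other pebbles. At most $S$ vertices may be red at any time. There are four moves.

- **Load:** place a red pebble on a blue vertex.
- **Store:** place a blue pebble on a red vertex.
- **Compute:** place a red pebble on a non-input whose predecessors are all red.
- **Delete:** remove a red pebble.

A *calculation* computes every non-input exactly once and ends with every output blue. Its *cost* is its number of loads and stores. Let $Q(C)$ be the minimum cost, or $\infty$ if there is no calculation.

There are two optional rules. With *recomputation*, "exactly once" becomes "at least once". With *sliding*, a computation may move a red pebble from a predecessor instead of using a new one. Neither is in force unless stated.

For $X\subseteq V\setminus I$, let $\mathrm{In}(X)$ be the set of vertices outside $X$ with a successor in $X$. Let $\mathrm{Out}(X)$ be the set of vertices of $X$ that are outputs or have a successor outside $X$.

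The main result of [1] is the composition of lower bounds. It is stated there as Theorem 2 and is used together with Theorems 3 and 4. We prove all three, as parts (a), (b) and (c) below.

**Theorem 1.** Let $C=(I,V,E,O)$ be a CDAG.

**(a) Decomposition.** Let $V_1,\dots,V_p$ be any partition of $V$, not necessarily acyclic. Let $C_i$ be the CDAG induced on $V_i$, with inputs $I\cap V_i$ and outputs $O\cap V_i$. Then
$$Q(C)\ \ge\ \sum_{i=1}^p Q(C_i).$$
This holds with or without recomputation, and with or without sliding.

**(b) Partition.** Given a calculation of cost $q$, put $h=\max(1,\lceil q/S\rceil)$, so that $S(h-1)\le q\le Sh$. Then $V\setminus I$ splits into possibly empty sets $X_1,\dots,X_h$, with no edge from a later set to an earlier one, such that
$$|\mathrm{In}(X_i)|\le2S\quad\text{and}\quad|\mathrm{Out}(X_i)|\le2S\quad\text{for every } i.$$

**(c) Tagging.** Let $C'=(I\cup dI,V,E,O\cup dO)$ be a CDAG. Put $k=|(dI\cup dO)\setminus(I\cup O)|$, and let $\varepsilon$ be the number of isolated vertices in $(dI\cap O)\setminus I$. Then
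$$Q(C)-\varepsilon\ \le\ Q(C')\ \le\ Q(C)+k.$$

In [1], part (c) has the weaker term $|dI|+|dO|$ in place of $k$, and it omits $\varepsilon$. The term $\varepsilon$ is necessary. An isolated output costs one store if it is not an input, and costs nothing once it is tagged as an input. The proof in [1] tacitly assumes that every new input is loaded. For graphs without isolated outputs, $\varepsilon=0$.

## 2. Previous proofs and what is new

Hong and Kung [3] introduced the game and the method of cutting a calculation into windows of $S$ transfers. Theorem 1 is due to Elango et al. [1, 2]. Tagging is related to the earlier "imposed reads and writes" of Ballard, Demmel, Holtz and Schwartz [4].

The simplest complete proofs I know are those in [1]. They use four constructions:

1. Restrict an optimal calculation to one part, and check the four rules.
2. Rewrite a calculation for $C$ into one for $C'$.
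3. Rewrite a calculation for $C'$ into one for $C$.
4. Cut a calculation into windows.

Olivry et al. [5] later simplified the model by not counting stores, and extended composition to overlapping regions. Their model has a different optimum, and they refer to the earlier work for the proof of tagging. The window argument recurs essentially unchanged in later work, for example [5, 6].

This note contributes the following.

- **Decomposition by relaxation (§3).** We drop constraints until the game is a product. Unwinding this proof gives the restricted calculations of [1], but the rule-by-rule verification disappears. The proof also covers slides between parts, which [1] does not discuss.
- **An exact price formula (§4).** It removes blue pebbles from the game without changing its optimum. The labels then enter the cost only through $I\cup O$. Both tagging inequalities become a comparison of two price lists, and the formula identifies exactly which vertices cause the loss. That a value need be stored only once is familiar from register allocation; see, for example, [7]. I have not seen the resulting symmetric formula or this use of it.
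- **A direct proof of the final bound (§5).** In [1] this bound passes through Theorems 2–6 and LP duality. Here it takes one count and the chain rule for entropy.

For part (b) alone I claim no new idea. Its proof is Hong and Kung's window argument, run in the one-colour game. Section 5 shows that the intended application does not need it.

## 3. Decomposition

**Proof of Theorem 1(a).** Delete all edges between different parts, and give each part its own supply of $S$ red pebbles. Both changes only relax the rules, so the optimum does not increase. What remains is the games on $C_1,\dots,C_p$ played independently, and its optimum is $\sum_i Q(C_i)$.

If sliding is allowed, read a slide along a deleted edge $u\to v$ as the two cost-free moves "delete $u$, compute $v$". These are legal because $u$ is no longer a predecessor of $v$. ∎

## 4. The price formula

A *play* is a sequence of placements and removals of red pebbles, starting from the empty graph, subject to two rules:

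- At most $S$ vertices are red at any time.
- When a vertex is pebbled for the first time, all its predecessors are red.

A redundant placement on a red vertex still counts as a placement. The definition does not mention $I$ or $O$.

A play is *complete* for $C$ if it pebbles every non-input. A placement is **free** if it is the only placement on its vertex and that vertex lies outside $I\cup O$. Every other placement is **paid**. The *price* of a play is its number of paid placements.

**Lemma 2.** $Q(C)$ is the minimum price of a complete play.

**Proof.** A non-input cannot be blue before it has been red, so the first red placement on it is its computation. Erasing the stores from a calculation therefore leaves a complete play.

Now fix any complete play, and turn it into a calculation as cheaply as possible. The first placement on each non-input must be its computation. All other placements must be loads, and each of these is paid.

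Only the stores remain to be chosen. An input needs none. A non-input needs one exactly when it is an output or is placed again, that is, exactly when its first placement is paid. One store just after that placement suffices. So the least cost equals the price. ∎

**Proof of Theorem 1(c).** Adding a vertex to $I\cup O$ raises the price of a play by one if the vertex is placed exactly once, and otherwise leaves the price unchanged. Hence, for every play,
$$\mathrm{price}_C\ \le\ \mathrm{price}_{C'}\ \le\ \mathrm{price}_C+k.$$
A complete play pebbles both ends of every edge. So without isolated vertices, $C$ and $C'$ have the same complete plays, and taking minima finishes the proof.

In general, a play complete for $C$ is still complete for $C'$. A play complete for $C'$ may miss isolated vertices of $dI\setminus I$. Pebble and unpebble each missed one at the start. This makes the play complete for $C$ and adds at most $\varepsilon$ to its price in $C$. ∎

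The game in [2] also requires every input to be loaded. For that game, let "complete" mean that every vertex is pebbled. The same proofs then give (c) without $\varepsilon$.

**Proof of Theorem 1(b).** Erase the stores, leaving a complete play of price at most $q$. Cut it into $h$ consecutive, possibly empty windows, each with at most $S$ paid placements. Let $X_i$ be the set of non-inputs first pebbled in window $i$. These sets partition $V\setminus I$. No edge goes backwards, because predecessors are pebbled first.

At most $S$ vertices receive a paid placement in window $i$. Let $u$ be any other vertex.

- If $u\in\mathrm{In}(X_i)$, then $u$ is red at some time in the window. It has no free placement there, since $u\notin X_i$. So it is red at the start.
- If $u\in\mathrm{Out}(X_i)$, its placement in the window is free. Thus it is not an output, so it is needed in a later window, and it is never placed again. So it is red at the end.

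At most $S$ vertices are red at either end, which gives both bounds of $2S$. ∎

This completes the proof of Theorem 1.

## 5. The static-analysis bound, directly

The analysis in [1, §5] looks for families of disjoint dependence chains and broadcast trees. It chooses coordinates adapted to them and solves a linear program. Its justification combines Theorem 1 with Brascamp–Lieb inequalities, following Christ et al. [8]. We now derive the bound from the trees alone. We do not re-verify the symbolic procedure that finds them.

Let $S\ge2$. Let $D\subseteq V\setminus I$ be nonempty, and identify its vertices with distinct points of $\mathbb R^d$. For $J\subseteq[d]=\{1,\dots,d\}$, let $\pi_J$ be the projection onto the coordinates in $J$.

Let $\mathcal J$ be a family of subsets of $[d]$. For each $J\in\mathcal J$, suppose we have a forest $F_J$ in $(V,E)$ such that:

- its trees are vertex-disjoint, are directed away from their roots, and cover $D$;
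- $\pi_J$ is constant on the points of $D$ in each tree.

Different forests may overlap. Let $W$ be the set of all their vertices, and let $r$ be the number of non-inputs that are a root in some forest.

Let $\Theta$ be the optimum of the linear program of [1, Algorithm 4]: maximize $\sum_i\alpha_i$ over $\alpha\ge0$, subject to
$$\sum_{i\in J}\alpha_i\le1\quad(J\in\mathcal J),\qquad\quad \sum_{i\in J}\alpha_i\le\log_S|\pi_J(D)|\quad(J\subseteq[d]).$$

**Theorem 3.** In every calculation, the number $L$ of loads of vertices of $W$ satisfies
$$L\ \ge\ \frac{|D|}{2^d\,S^{\Theta-1}}-S-r.$$

This is the bound of [1] with explicit constants. The term $r$ is its tagging penalty. The term $S$ corresponds to the "$-1$" in [1, Lemma 2], which is suppressed in the asymptotic notation there. Bounds for disjoint regions $W$ add, because they count different moves.

**Proof.** *The count.* Mark every load of a vertex of $W$ and every computation of a root. There are $L+r$ marks. Cut the calculation into at most $(L+r)/S+1$ windows, each with at most $S$ marks. Let $X$ be the set of vertices of $D$ computed in one window. It suffices to prove $|X|\le2^dS^\Theta$, since then
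$$|D|\le2^dS^\Theta\left(\frac{L+r}{S}+1\right).$$

Fix $J\in\mathcal J$ and a tree of $F_J$ that meets $X$. Suppose the tree has no red pebble at the start of the window. Then the first red placement on it in the window is marked, because computing a non-root requires its parent to be red already.

So every tree meeting $X$ holds one of the at most $S$ initial red pebbles or receives one of the at most $S$ marks. The trees are disjoint, so at most $2S$ of them meet $X$. Hence $|\pi_J(X)|\le2S$.

*The feasible point.* Assume $X\neq\emptyset$, and let $x=(x_1,\dots,x_d)$ be uniform on $X$. Put $a_i=H(x_i\mid x_1,\dots,x_{i-1})\ge0$, where $H$ is Shannon entropy in bits. The chain rule gives $\sum_i a_i=\log_2|X|$. Dropping conditions cannot decrease entropy, so for every $J\subseteq[d]$,
$$\sum_{i\in J}a_i\ \le\ \sum_{i\in J}H\bigl(x_i\mid (x_j)_{j\in J,\ j<i}\bigr)\ =\ H(\pi_J(x))\ \le\ \log_2|\pi_J(X)|.$$

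Set $\alpha_i=\max(a_i-1,0)/\log_2S$. The second family of constraints holds because $X\subseteq D$. For $J\in\mathcal J$, the sum $\sum_{i\in J}\max(a_i-1,0)$ is either zero or at most $\bigl(\sum_{i\in J}a_i\bigr)-1\le\log_2S$. So the first family holds too.

Thus $\alpha$ is feasible, and $\log_2|X|-d\le\Theta\log_2S$, as required. ∎

The ingredients of this proof are classical. Counting disjoint paths goes back to [3], and marking the roots is a form of the imposed reads of [4]. The entropy calculation is the standard proof of Shearer's inequality [9], and is an entropy form of the Bollobás–Thomason box theorem [10]. The saving comes from applying them straight to the calculation and to the linear program that the algorithm solves.

**Example: matrix multiplication.** Take $D=[N]^3$. The two operand broadcasts give two forests of stars, and the accumulations give a forest of chains. So $\mathcal J$ consists of the three 2-element subsets of $[3]$, with $\Theta\le3/2$ and $r\le3N^2$. Any program containing this computation needs at least
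$$\frac{N^3}{8\sqrt S}-S-3N^2$$
loads.

**Example: one-dimensional Jacobi.** Let $D$ consist of the stencil updates $(t,i)$ with $1\le t<T$ and $1\le i<N-1$, in coordinates $(t+i,\,t-i)$. The two families of diagonal dependence chains give $\mathcal J=\{\{1\},\{2\}\}$, with $\Theta\le2$ and $r\le2(N+T)$. So every calculation needs at least
$$\frac{(N-2)(T-1)}{4S}-S-2(N+T)$$
loads.
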